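# Multiscale velocity correlations in Burgers turbulence and the limits of the fusion rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-scale velocity correlations are derived from the Burgers equation with power-law random forcing, for all separations of two inertial scales and uniformly in the viscosity. The fusion rules are asymptotically exact above a critical order. They fail by a power of the scale when the orders involved straddle it, and we find the law that replaces them. For an arbitrary homogeneous signal, we show that the Ward identities and the fusion rules together force positive and negative increments to share their high-order exponents.

---

A turbulent flow stirred at a scale $L$ passes its energy down to a viscous scale $r_d$, and this transfer is intermittent. The usual diagnostics are the moments of the increments $\delta_rv=v(x+r)-v(x)$. In the inertial range they scale as $S_p(r)=\langle|\delta_rv|^p\rangle\sim r^{\zeta_p}$, with $\zeta_p$ nonlinear in $p$ [1]. We set $L=1$ and use absolute values unless we say otherwise.

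How one scale conditions another is measured by

$$F_{p,q}(r,R)=\langle|\delta_rv|^p\,|\delta_Rv|^q\rangle ,\qquad r\le R. \tag{1}$$

The fusion rules of Eyink [2] and of L'vov and Procaccia [3] predict that $F_{p,q}$ is comparable to

$$F^*_{p,q}(r,R)=\frac{S_p(r)}{S_p(R)}\,S_{p+q}(R). \tag{2}$$

An uncorrelated multiplicative cascade gives the same formula. Benzi, Biferale and Toschi [4] found that it describes the leading behaviour of wind-tunnel data. They attributed the deviations to the geometrical constraints of homogeneity, which they called Ward identities (see also [5]). Friedrich, Margazoglou, Biferale and Grauer [6] derived (2) from a Markov hypothesis and reported fair agreement with simulations of Burgers turbulence. The rule is also an input to recent closures [7].

This support rests on data or on hypotheses about the cascade. For the Burgers equation with smooth forcing there is a theory of shock contributions [8], and there are theorems on one-scale moments [9,10]. We know of no proof or disproof of (2) for a nonlinear hydrodynamic equation.

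In this letter we determine $F_{p,q}$ from such an equation. We ask three questions:

(i) Do the Ward identities only correct (2), or can they contradict it?

(ii) For which orders does the dynamics produce (2), and what holds at the other orders?

(iii) What are the amplitudes when $r/R$ is of order one, in particular for the signed correlations $F_{1,q}$?

The answer to (i) needs no dynamics. Put $a_\pm=\max(\pm a,0)$ and $S_n^\pm(\ell)=\langle(\delta_\ell v)_\pm^n\rangle$.

**Theorem 1.** *Let $v$ be a continuous homogeneous random function on the line, and let $p\ge1$, $q>0$, $n=p+q$. Suppose that for $0<\ell\le1$*

$$S_n(\ell)\le A\ell^{\zeta},\qquad S_n^+(\ell)\le A\ell^{\zeta+\Delta},$$

*with $\Delta>0$ and $\zeta+\Delta>1$. Then for $r\le R\le1/2$, with $C=C(p,q,\zeta,\Delta)$,*

$$F_{p,q}(r,R)\le CA\,R^{\zeta}\left(\frac rR+R^{p\Delta/n}\right). \tag{3}$$

*The same holds with $S_n^-$ in place of $S_n^+$.*

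Suppose that $\zeta_p<1\le\zeta_n$, as observed in three dimensions for $p=2$ and $n\ge4$. If the two signs had different exponents at order $n$, then (3) would give $F_{p,q}/F^*_{p,q}\le C(r/R)^{1-\zeta_p}$ as $R\to0$. So the fusion rule for a single such pair $(p,q)$ forces $\zeta_n^+=\zeta_n^-$. This ties (2) to the measured asymmetry of increments [11].

For (ii) and (iii) we consider, on the circle of length $2\pi$,

$$dv+vv_x\,dt=\nu v_{xx}\,dt+d\xi,\qquad \xi=\sum_{k=1}^Kk^{-\beta/2}\,(\xi_k\cos kx+\xi_k'\sin kx). \tag{4}$$

Here $\xi_k,\xi_k'$ are independent Brownian motions, $0<\nu\le1$ and $1<\beta<3$. We set

$$h=\beta/3,\qquad p_c=1/h\in(1,3),\qquad r_d=\nu^{1/(1+h)},$$

and allow any finite $K\ge1/r_d$. Equation (4) has a unique stationary state with zero spatial mean. This state is smooth, and its Sobolev norms have finite moments of all orders [9]. It is homogeneous by uniqueness, and $\langle\cdot\rangle$ refers to it.

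The one-scale exponents $\zeta_p=\min(hp,1)$ have long been predicted for power-law forcing [12]. We derive them as an input and claim no novelty for them. The constants $c,C$, and those hidden in $\asymp$, do not depend on $\nu$, $K$ or the scales.

**Theorem 2.** *Let $p>1$ and $q>0$, with none of $p,q,p+q$ equal to $p_c$. For $Cr_d\le r\le R\le c$,*

$$F_{p,q}(r,R)\;\asymp\;r+r^{hp}R+r^{hp}R^{hq}\;\asymp\;S_p(r)S_q(R)+\frac rR\,S_{p+q}(R). \tag{5}$$

**Theorem 3.** *Let $p,q>0$ and $p+q>p_c$. As $R\to0$ and $r/r_d\to\infty$,*

$$F_{p,q}(r,R)=(1+o(1))\,\frac rR\,S_{p+q}(R). \tag{6}$$

*If $p>p_c$, this is uniform in $r/R\in(0,1]$, and $F_{p,q}/F^*_{p,q}\to1$. Otherwise it is uniform for $r/R$ bounded below. For integers $p,q$, (6) also holds for the signed moments.*

Comparing (5) with (2) gives

$$\frac{F_{p,q}}{F^*_{p,q}}\asymp\begin{cases}1,& p+q<p_c\ \text{ or }\ p>p_c,\\[2pt] (r/R)^{1-hp}+R^{hp}+R^{h(p+q)-1},& p<p_c<p+q.\end{cases} \tag{7}$$

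Consider the two correlations tested in Fig. 1 of [4], and take $\beta<3/2$, close to Kolmogorov scaling. For $F_{4,2}$ the fusion rule is asymptotically exact, with unit amplitude, at every ratio $r/R$. For $F_{2,2}$ it predicts $r^{2h}R^{1-2h}$, whereas $F_{2,2}\asymp r+(rR)^{2h}$.

For the signed $F_{1,q}$, Ref. [4] proposed an expansion led by $(r/R)^{\zeta_2}S_{q+1}(R)$. For $q\ge2$, (6) shows that in (4) this term has zero coefficient in the scaling limit, even when $\zeta_2<1$.

The derivation starts from the geometrical constraints. For an interval $I$, let $\delta_I$ be the increment of $v$ across $I$. Let $X(I)$ be the largest rise $v(z)-v(y)$ with $y\le z$ in $I$, and let $\Omega(I)=\max_Iv-\min_Iv$. For $J\subset I$,

$$-\delta_J\le-\delta_I+2X(I),\qquad\text{hence}\qquad\Omega(I)\le(\delta_I)_-+2X(I). \tag{8}$$

Every subinterval of $I$ is, up to endpoints, a union of dyadic cells of $I$ with at most two per generation. Kolmogorov's chaining argument therefore shows that, if $\alpha m>1$ and $m\ge1$,

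$$\|(\delta_J)_+\|_m\le A|J|^\alpha\ \text{ for all }J\subset I\quad\Longrightarrow\quad\|X(I)\|_m\le CA|I|^\alpha. \tag{9}$$

The $L^m$ norms here may refer to any finite measure on the realizations.

That one-sided bounds control variation is a classical idea for conservation laws [9,13]. We use it to turn the Ward identities into an inequality valid at real orders.

**Lemma 1.** *Let $p\ge1$. Cut an interval $H$ into $N$ equal cells. For $0\le j\le\lceil\log_2N\rceil$, group the cells into consecutive blocks of $2^j$, the last block possibly shorter. Let $U_j$ and $V_j$ be the $\ell^p$ norms of the vectors formed by $(\delta)_+$ and $(\delta)_-$ over these blocks. Then*

$$V_0\le(\delta_H)_-+Z,\qquad Z=2\sum_jU_j.$$

*Proof.* If the two parts of a block have increments $a$ and $b$, then

$$(a_-^p+b_-^p)^{1/p}\le a_-+b_-\le(a+b)_-+2(a_+^p+b_+^p)^{1/p}.$$

Minkowski's inequality gives $V_j\le V_{j+1}+2U_j$. Sum over $j$. ∎

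Now let $J\subset I$ have lengths $r$ and $R$, and let $\tilde I$ be $I$ extended to the right to length $2R$. Let $W$ stand for $\Omega^q$ or $X^q$, with $q\ge0$, and put

$$\mu(\ell)=\sup\{\langle X(J')^pW(\tilde I)\rangle:\ J'\subset\tilde I,\ |J'|\le\ell\}.$$

Then, with the sum over $\ell=2^jr\le4R$, $j\ge0$,

$$\langle\Omega(J)^pW(I)\rangle\le C\frac rR\langle\Omega(\tilde I)^pW(\tilde I)\rangle+C\Big[\sum_\ell\Big(\frac r\ell\,\mu(\ell)\Big)^{1/p}\Big]^p. \tag{10}$$

Indeed, by (8) it suffices to treat $(\delta_J)_-$. Translate $J$ and $I$ by $ir$, for $0\le i<N=\lceil R/r\rceil$. All translates lie in $\tilde I$, so homogeneity gives

$$\langle(\delta_J)_-^pW(I)\rangle\le N^{-1}\langle V_0^pW(\tilde I)\rangle.$$

Generation $j$ has at most $3N2^{-j}$ blocks. Lemma 1 and Minkowski's inequality now give (10).

*Proof of Theorem 1.* By (9), $\langle X(\tilde I)^n\rangle\le CAR^{\zeta+\Delta}$. By (8), $\langle\Omega(\tilde I)^n\rangle\le CAR^\zeta$. For $W=\Omega^q$, Hölder's inequality gives $\mu(\ell)\le CAR^{\zeta+p\Delta/n}$, and (10) becomes (3). For the other sign, replace $v$ by $-v$. ∎

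We turn to the dynamics. The increment $\delta_\ell\xi$ has variance rate

$$B(\ell)=2\sum_{k\le K}k^{-\beta}(1-\cos k\ell)\le C\min(1,\ell^{3h-1}).$$

The energy balance gives $\epsilon:=\nu\langle v_x^2\rangle=\frac12\sum_{k\le K}k^{-\beta}\asymp1$. Write $w=\delta_\ell v(x)$. For $f=f(w)$, Itô's formula yields

$$df+\partial_x(vf+\Phi-\nu f_x)\,dt=\Big[-\partial_\ell\Psi-\nu f''w_x^2+\tfrac12Bf''\Big]dt+f'\,d\delta_\ell\xi, \tag{11}$$

where $\Phi'=f$, $\Psi'=wf'-f$ and $\Phi(0)=\Psi(0)=0$. This is a local form of Polyakov's balance equation [14].

Take $f=w_+^{m-1}$ with an integer $m\ge4$, so that $\Psi=\frac{m-2}{m}w_+^m$. The dissipative term has a favourable sign, and averaging gives $\partial_\ell S_m^+\le CB\,(S_m^+)^{1-3/m}$. Hence $S_m^+\le C\ell^{hm}$, and by (9)

$$\|X(I)\|_m\le C|I|^h\qquad\text{for every }m. \tag{12}$$

Since $v$ is periodic with zero mean, $\Lambda=1+\max|v|\le1+X([0,4\pi])$ has bounded moments. Apply (10) with $W=1$ and $R=1$, using Jensen's inequality for orders below one. This gives

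$$\langle\Omega(I)^n\rangle\le C\big(|I|+|I|^{hn}\big),\qquad n>0,\ n\ne p_c. \tag{13}$$

The choice $f=w^2$ in (11) gives the Kármán–Howarth relation

$$\langle w^3\rangle=-12\epsilon\ell+3\int_0^\ell B+6\nu S_2'(\ell).$$

As in [10], we bound $|\nu S_2'|\le2(\nu\epsilon S_2)^{1/2}$. Since $S_2\le S_3^{2/3}\le C\ell^{2/3}$,

$$S_3^-(\ell)=12\epsilon\ell+O(\ell^{3h})+O(\nu^{1/2}\ell^{1/3}). \tag{14}$$

The last error is at most $C\ell(r_d/\ell)^{2/3}$. This flux has to be carried by strong shocks.

**Lemma 2.** *There is $s>0$ such that, for $J\subset I$ with $Cr_d\le|J|\le|I|\le c$,*

$$P\big(\delta_J\le-s,\ X(I)\le s/4\big)\ge c|J|.$$

*Proof.* Let $r=|J|$ and $R=|I|$. By (14), $S_3^-(r)\ge6\epsilon r$. Fix $n\in(p_c,3)$. By (13), the event $(\delta_J)_-<s$ contributes at most $Cs^{3-n}r$ to $S_3^-$, which is below $\epsilon r$ for small $s$.

By (10) and (12), $\langle|\delta_J|^3X(I)^4\rangle\le CrR^{4h-1}$. So for small $R$ the event $X(I)>s/4$ also contributes less than $\epsilon r$. The remaining event contributes at least $4\epsilon r$. The Cauchy–Schwarz inequality and $S_6(r)\le Cr$ finish the proof. ∎

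Taking $J=[0,r]$ and $I=[0,R]$, and using (8), we obtain

$$F_{p,q}(r,R)\ge cr,\qquad S_n(r)\ge cr. \tag{15}$$

The main step is to compare the small scales near a strong shock with those elsewhere. A multiplicative cascade would amplify them in proportion to $\delta_Rv$. We show that (4) neither amplifies nor depletes them.

To select the neighbourhood of a shock, let $\nu\le R\le1$. Let $\rho$ be smooth, unimodal and compactly supported, with maximum $1$ attained on an interval. Put

$$Y(x)=-\int\rho\Big(\frac{z-x}R\Big)v_z(z)\,dz,\qquad G=Y_+^5.$$

Decomposing $\rho$ into its level sets shows that $Y$ is an average of drops $-\delta_{I'}$. The intervals $I'$ contain the plateau of the kernel and lie in its support. By (13), $\langle|Y|^n\rangle\le CR$ for $n>p_c$.

Move all derivatives onto $\rho$ in (4). Then $Y$ has drift $O(\Lambda^2/R)$ and bounded variance rate, and $|Y_x|+R|Y_{xx}|\le C\Lambda/R$. Hence the drift of $G$, as well as $\Lambda|G_x|$ and $\nu|G_{xx}|$, is bounded by

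$$\Theta=CR^{-1}\Lambda^3Y_+^3.$$

By Hölder's inequality, for each $\gamma>0$ there is $m$ such that $\langle\Theta|f|\rangle\le CR^{-\gamma}\|f\|_m$.

Suppose that a homogeneous functional $f$ obeys

$$df+\partial_x(\mathcal J-\nu'f_x)\,dt=Q\,dt+\text{noise},$$

with $|\mathcal J|\le C\Lambda|f|$, $0\le\nu'\le\nu$ and noise variance rate $\sigma_f^2$. Since $\langle Gf\rangle$ is stationary, integration by parts in $x$ gives

$$|\langle GQ\rangle|\le C\,\langle\Theta|f|+Y_+^4\sigma_f\rangle. \tag{16}$$

The last term bounds the Itô cross-variation.

**Lemma 3 (no amplification).** *Let $0<\gamma\le1$, $q>p_c$ and $m\ge1$. Let $J\subset I$ have lengths $\ell$ and $R$, with $\nu\le R\le1$ and $\ell^{1-h}\le R^{1+\gamma}$. Then*

$$\langle X(J)^m\,\Omega(I)^q\rangle\le C\ell^{hm}R.$$

*Proof.* Take $\rho=1$ on $[-1,1]$, with support in $[-2,2]$. For an integer $k\ge4$, apply (16) to (11) with $f=w_+^{k-1}$. By (12), the right side of (16) is at most

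$$CR^{-\gamma}\ell^{h(k-1)}+CR^{1-\gamma}\ell^{h(k-2)+(3h-1)/2}\le CR\,\ell^{hk-1}.$$

Let $y(\ell)=\langle Gw_+^k\rangle/R$. Drop the dissipation and use $\langle G\rangle\le CR$. Hölder's and Young's inequalities give

$$y'\le C\ell^{3h-1}y^{1-3/k}+C\ell^{hk-1}\le y/\ell+C\ell^{hk-1}.$$

Since $y=O(\ell^k)$ at the origin and $hk>1$, integration gives $y\le C\ell^{hk}$.

For large $k$, the number $q'=(q-5m/k)/(1-m/k)$ exceeds $p_c$. Therefore

$$\langle w_+^mY_+^q\rangle\le\langle w_+^kY_+^5\rangle^{m/k}\langle Y_+^{q'}\rangle^{1-m/k}\le C\ell^{hm}R.$$

If $x\in I$, then (8) gives $\Omega(I)\le Y_+(x)+2X([x-2R,x+2R])$. With (12) and $R^{hq}\le R$, we get $\langle w_+^m\Omega(I)^q\rangle\le C\ell^{hm}R$. This holds for every subinterval of $J$, with its own length in place of $\ell$.

For $m>p_c$, apply (9) with the measure $\Omega(I)^q\,dP$. This measure has mass at most $CR$, so smaller $m$ follow from Hölder's inequality. ∎

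We can now prove the upper bound. For $p,q$ as in Theorem 2, and $J\subset I$ of lengths $r$ and $R\in[\nu,c]$,

$$\langle\Omega(J)^p\Omega(I)^q\rangle\le C\big(r+r^{hp}R+r^{hp}R^{hq}\big). \tag{17}$$

Use (10) with $W=\Omega^q$. By (13), its first term is at most $C(r+rR^{h(p+q)-1})\le C(r+r^{hp}R^{hq})$. For the second term there are three cases.

- If $p>p_c$, then $\mu(\ell)\le C\ell^{hp}$ for every $q>0$, and the term is $O(r)$.
- If $p,q<p_c$, Hölder's inequality gives $\mu(\ell)\le C\ell^{hp}R^{hq}$, and the term is $O(r^{hp}R^{hq})$.
- If $p<p_c<q$, let $\ell_*=R^{(1+\gamma)/(1-h)}$. By Lemma 3, the scales $\ell\le\ell_*$ contribute $O(r^{hp}R)$. For $\ell>\ell_*$, Hölder's inequality gives $\mu(\ell)\le C\ell^{hp}R^{1-\gamma}$, so these scales contribute $O(r\ell_*^{hp-1}R^{1-\gamma})$. This is $O(r)$ once $(1+\gamma)(1-hp)\le(1-\gamma)(1-h)$, which holds for small $\gamma$ because $p>1$.

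The matching lower bound comes from the forcing.

**Lemma 4 (no depletion).** *Fix $p\in(1,p_c)$. There is $\theta>0$ such that, for $Cr_d\le r\le R\le c$,*

$$\tilde P\big(|\delta_rv|\le(\theta r)^h\big)\le1/3$$

*in each of the following cases:*

*(a) $\tilde P=P$;*

*(b) $r^{1-hp}\le R$ and $d\tilde P=G\,dP/\langle G\rangle$, where $\rho$ is supported in $[0,1]$ and equals $1$ on $[1/3,2/3]$.*

*Proof.* In case (b), Lemma 2 and (8) give $Y\ge s/2$ with probability at least $cR$. Thus $\langle G\rangle\asymp R$.

Let $\theta\le1/2$ and put $\ell=\theta r$, $a=\ell^h$, $\tau=\ell/a$. We may assume $\ell\ge r_d$, so that $\nu\le a\ell$. Let $\chi\propto e^{-1/(1-y^2)}$ be a probability density on $(-1,1)$, and write $\chi_\ell=\ell^{-1}\chi((z-x)/\ell)$. Define the filtered velocity and the local energy by

$$\bar v(x)=\int\chi_\ell\,v\,dz,\qquad e(x)=\int\chi_\ell\,u^2\,dz,\qquad u=v(z)-\bar v(x).$$

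By (4), their drifts along the flow $\bar v$ are

$$\bar v:\ \int\big(\tfrac12\chi_\ell'u^2+\nu\chi_\ell''u\big)dz,\qquad e:\ \int\big(\tfrac23\chi_\ell'u^3+\nu\chi_\ell''u^2-2\nu\chi_\ell v_z^2\big)dz+O(a^2/\tau). \tag{18}$$

The variance rate of $e$ is at most $Cea^2/\tau$.

Let $J_0,J_1$ be the intervals of length $2\ell$ centred at $x$ and $x+r$, and put

$$g=\frac{\bar v(x+r)-\bar v(x)}a,\qquad\mathcal E=\frac{e(x)+e(x+r)}{a^2},\qquad\omega=1+\frac{\Omega(J_0)+\Omega(J_1)}a.$$

The $\tilde P$-mean of $\omega^p$ is bounded independently of $\theta$. In case (a) this is (13). In case (b) it follows from (17) with $q=5$, because $\ell\le\ell^{hp}R$. Choose $M$ with $\tilde P(\omega>M)\le1/9$.

We apply Itô's formula to $f=\phi(g)\kappa(\mathcal E)$. Here $\kappa$ is a smooth nonincreasing cutoff equal to $1$ on $[0,M^2]$. The function $\phi\ge0$ is smooth and compactly supported, with

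$$\phi''\ge\mathbf 1_{[-M,M]}-1/9.$$

For example, multiply $3M\sqrt{M^2+y^2}$ by a sufficiently slowly varying cutoff.

The variance rate of $g$ is $b/\tau$, where

$$b=2\ell^{1-3h}\sum_{k\le K}k^{-\beta}\hat\chi(k\ell)^2(1-\cos kr)\ge c\,\theta^{1-3h}.$$

The lower bound comes from the modes $1/r\le k\le2/r$.

Write $df+\partial_x(\bar vf)\,dt=Q\,dt+\text{noise}$. Besides the Itô terms and the drifts (18), $Q$ contains $f\bar v_x$ and the terms produced by the relative velocity $ag$ at $x+r$. The latter involve $\bar v_x=-\int\chi_\ell'u\,dz$ and $e_x=-\int\chi_\ell'u^2\,dz$.

On the support of $f$, both $g$ and $\mathcal E$ are bounded. With $\sigma=(p-1)/2$ we have $|\chi'|+|\chi''|\le C\chi^{1-\sigma}$. So for $i=1,2$ and $k=2,3$, at either point,

$$\ell^i\int|\chi_\ell^{(i)}|\,|u|^k\,dz\le Ce^{1-\sigma}(a\omega)^{k-2+2\sigma}\le Ca^k\omega^p.$$

The final bound is immediate for $k=1$. The dissipation term in (18) contributes nonnegatively to $Q$, since $\phi\kappa'\le0$. Altogether,

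$$\tau Q\ge\tfrac12b\,\phi''(g)\kappa(\mathcal E)-C\omega^p-C\sqrt b,\qquad\tau\sigma_f^2\le C(1+b),$$

with $C$ independent of $\theta$.

In case (a), $\langle Q\rangle=0$. In case (b), $\tau\le R^{(1-h)/(1-hp)}=R^{1+\gamma}$ with $\gamma>0$, so (16) gives $\tau\langle GQ\rangle\le C(1+\sqrt b)\langle G\rangle$. In both cases the $\tilde P$-mean of $\phi''\kappa$ is at most $C(b^{-1}+b^{-1/2})$. Since $3h>1$, this is below $1/9$ for small $\theta$.

If $\omega\le M$ and $|\delta_rv|\le a$, then $|g|\le M$ and $\kappa(\mathcal E)=1$. This event therefore has $\tilde P$-probability at most $2/9$. Adding $\tilde P(\omega>M)$ proves the lemma. ∎

*Proof of Theorem 2.* The upper bound is (17), and the lower bound $cr$ is (15). Apply Lemma 4(a) at both scales. With probability at least $1/3$, both $|\delta_rv|>(\theta r)^h$ and $|\delta_Rv|>(\theta R)^h$. Hence $F_{p,q}\ge cr^{hp}R^{hq}$.

The term $r^{hp}R$ matters only when it exceeds $r$. Then $p<p_c$ and Lemma 4(b) applies, so the event $|\delta_rv|>(\theta r)^h$ contributes at least $cR$ to $\langle G\rangle$.

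Remove from this event the sets $\{Y\le s'\}$ and $\{X([x,x+R])>s'/4\}$. They contribute at most $Cs'^2R$ and $Cs'^{-4}R^{4h}$ respectively. Choosing first $s'$ and then $R$ small leaves a contribution of at least $cR$.

Since $\langle G^2\rangle\le CR$, the remaining event has probability at least $cR$. On it $|\delta_Rv|\ge s'/2$, by (8). Hence $F_{p,q}\ge cr^{hp}R$.

Finally, (13), (15) and Lemma 4(a) give $S_n(\ell)\asymp\ell+\ell^{hn}$ for $n\ne p_c$. This yields the second form of (5). ∎

The amplitudes follow because the flux law (14) nearly saturates Lemma 1.

*Proof of Theorem 3.* Fix $n>p_c$ and $m$ with $p_c<m<\min(3,n)$. For $\ell=r$ or $\ell=R$, let $N=\lceil\sqrt R/\ell\rceil$ and $D=N\ell$. Cut $H=[0,D]$ into $N$ cells $J_i$, and put $d_i=(\delta_{J_i})_-$ and $d_*=\max_id_i$. Lemma 1 with exponent $m$ gives

$$\Big(\sum d_i^m\Big)^{1/m}\le T:=(\delta_H)_-+Z.$$

By (12), $\|U_j\|_k\le C(D/2^j\ell)^{1/m}(2^j\ell)^h$ for every $k$. Since $hm>1$, summing over $j$ gives $\|Z\|_k\le CD^h$. For $k>p_c$ it follows that

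$$\langle T^k\rangle=S_k^-(D)+o(D)=O(D).$$

By (14), both $\langle\sum d_i^3\rangle$ and $\langle T^3\rangle$ equal $12\epsilon D+o(D)$. On the other hand,

$$T^3-\sum d_i^3\ge T^3-d_*^{3-m}T^m\ge c\,(T-d_*)^3.$$

Thus $\langle(T-d_*)^3\rangle=o(D)$. Interpolating with the moments of $T$,

$$\|T-d_*\|_k=o(D^{1/k})\qquad\text{for all }k>p_c. \tag{19}$$

In other words, a single cell carries the whole drop.

Since $d_*^n\le\sum d_i^n\le T^n$, (19) gives $NS_n^-(\ell)=S_n^-(D)+o(D)$. The two values of $D$ differ by at most $R$, which changes $\|(\delta_H)_-\|_n$ by $O(R^{1/n})=o(D^{1/n})$. Also $S_n^+(\ell)=o(\ell)$. With (15) we conclude that

$$S_n(r)=(1+o(1))\,\frac rR\,S_n(R),\qquad n>p_c. \tag{20}$$

Now take $\ell=r$, and write $w=\delta_rv$ and $w'=\delta_Rv-\delta_rv$. Let $w_i,w_i'$ be their values at $x=ir$. At least $N/2$ indices satisfy $ir+R\le D$, and we sum only over these.

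Put $X=X(H)$. By (8), $|w_i'|\le T+2X$ for all such $i$. For a cell realizing $d_*>0$, the better bound $|w_i'|\le T-d_*+2X$ holds. Hence

$$\sum_i|w_iw_i'|^3\le T^3(T-d_*+2X)^3+(T^3-d_*^3+Z^3)(T+2X)^3.$$

By (12), (19) and Hölder's inequality, the right side has mean $o(D)$. Therefore $\langle|ww'|^3\rangle=o(r)$.

For small $\vartheta>0$, define $p',q'$ by $p=3\vartheta+(1-\vartheta)p'$ and $q=3\vartheta+(1-\vartheta)q'$. Then

$$\langle|w|^p|w'|^q\rangle\le\langle|ww'|^3\rangle^\vartheta\,\langle|w|^{p'}|w'|^{q'}\rangle^{1-\vartheta}.$$

The last mean is $O(r)$ if $p>p_c$, by (17). It is $O(R)$ if $p+q>p_c$, by (13). So the left side is $o(r)$ in both regimes of the theorem.

For every $\eta>0$ we have $\big||w+w'|^q-|w|^q\big|\le\eta|w|^q+C_\eta|w'|^q$. Hence $F_{p,q}=S_{p+q}(r)+o(r)$, and (20) gives (6). If $p>p_c$, then (20) with $n=p$ gives $F_{p,q}/F_{p,q}^*\to1$.

For signed moments, expand $w^p(w+w')^q$. Every term containing $w'$ has mean $o(r)$ by the same argument. Finally, $\langle(\delta_\ell v)^n\rangle=(-1)^nS_n(\ell)+o(\ell)$ for integers $n>p_c$, so (20) applies again. ∎

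The force in (4) acts at every inertial scale, although the flux (14) is asymptotically constant. One may ask whether the violation of (2) depends on this. Consider instead a force confined to large scales, that is, fixed $K$.

The forcing of small scales was used only in Lemma 4, and now $B(\ell)\le C\ell^{3h-1}$ for every $h<1$. So the proof of Theorem 3 applies with $p_c$ arbitrarily close to $1$, provided $r\gg\nu^{3/4}$, as (14) requires. The fusion rule is then asymptotically exact for all $p>1$, as the picture of isolated shocks suggests [8].

For $p<1<p+q$ it fails again. The inviscid stationary state has $S_n(\ell)\asymp\ell^{\min(n,1)}$ for all $n>0$ and small $\ell$ [9,10]. The case $n=1$ shows that $v$ has integrable total variation. Hence $\delta_rv/r\to v'$ almost surely, with $\langle|v'|\rangle<\infty$.

Since $p<1$, the variables $|\delta_rv/r|^p|\delta_Rv|^q$ are uniformly integrable. Put $\psi=\min(1,|\delta_Rv|^\vartheta)$, with $\vartheta>0$ and $q-p\vartheta\ge1-p$. Then

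$$\lim_{r\to0}\frac{F_{p,q}}{r^p}=\langle|v'|^p|\delta_Rv|^q\rangle\le\langle|v'|\psi\rangle^p\,\big\langle(|\delta_Rv|^q\psi^{-p})^{1/(1-p)}\big\rangle^{1-p}.$$

The last mean is $O(R)$, while $\langle|v'|\psi\rangle\to0$ by dominated convergence. Since $F^*_{p,q}\asymp r^pR^{1-p}$, we obtain

$$\lim_{R\to0}\ \limsup_{r\to0}\ F_{p,q}/F^*_{p,q}=0.$$

For these orders, the agreement seen in the simulations of [6] cannot extend to the asymptotic dependence on $R$.

To summarize, the two-scale correlations of (4) are comparable to the sum of two terms. One is the product $S_p(r)S_q(R)$ that independent scales would give. The other is the geometrical term $(r/R)S_{p+q}(R)$, which comes from a single shock lying in both intervals. The multiplicative formula (2) holds when $p$ and $p+q$ are on the same side of $p_c$, and fails otherwise. Thus power-law structure functions and a constant energy flux do not imply the fusion rules.

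We have not treated the viscous range or the endpoint $\beta=1$. Theorem 2 excludes $p\le1$ and the critical orders, where logarithms may appear, and it does not determine amplitudes outside the regimes of Theorem 3. Nothing here decides whether (2) holds for the Navier–Stokes equations. There, Theorem 1 supplies a necessary condition that can be tested on one-scale data.
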